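# Pairing up to the collapse threshold in bosonic quasi-flat bands: A rigorous approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting bosons in an all-flat-band lattice move in pairs, and a weak dispersion allows these pairs to break. For the $tPUV$ model, short-chain numerics and a Gaussian ansatz indicate that pairing survives a finite single-particle hopping $t$. We prove this in the thermodynamic limit, in every dimension and with no cutoff on the occupations. The single-particle gap stays open and the single-particle coherence decays exponentially for $t$ up to order $\sqrt{UP}$, where $U$ is the on-site repulsion and $P$ the pair hopping. Near the pair condensate point this order is optimal. For the chain near that point we prove more: pairing persists for every $t$ below the threshold $t_c$ at which the finite-density fluid collapses. For nearest-neighbor repulsion $V=2P$, this threshold obeys $\sqrt2\le t_c/\sqrt{UP}\le3/\sqrt2$ as $U\to0$. We also obtain the exact weak-coupling equation of state, in which hopping acts as an attraction between pairs. Through the usual sum rules, it extends the known closed-form speed of sound to nonzero $t$.

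## I. Introduction and overview

In a flat band, transport is produced by the interactions and shaped by the geometry of the Bloch states [1,2]. When all bands are flat, as in the Creutz ladder, the boson number on each Wannier orbital can be conserved modulo two [3]. Single particles are then immobile, while pairs can form a superfluid [4,5]. Any residual dispersion removes this local conservation law, so it is natural to ask how much dispersion the pairs can withstand.

Burgher, Loddo, Vanderstraeten, Goldman and Amelio recently addressed this question in the one-dimensional $tPUV$ model [6]. Using exact diagonalization on up to 16 sites and variational Gaussian states, they concluded that the pair superfluid survives a finite hopping $t$. They also found an exactly solvable pair condensate point and a closed formula for the speed of sound at $t=0$. Neither method controls the thermodynamic limit. Indeed, as they point out, the Gaussian ansatz can predict a single-particle condensate even where the local symmetry forbids one.

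Rigorous results are difficult because the pair fluid is expected to be gapless, so that stability theorems for gapped phases do not apply. The closest result we know is due to Grover [7], who built on the world-line method of Aizenman et al. [8]. For the fermionic Hubbard model at strong attraction, he proved a single-particle gap and exponential decay at every chemical potential. That argument uses bounded hopping operators and a dominant on-site binding energy. In the $tPUV$ model the hopping is unbounded and the on-site interaction is repulsive. The pairs are bound by the same term that makes them move.

In this work we measure the cost of unpaired bosons directly against the unknown ground state. We construct local quantum channels that lower the energy of any state containing such bosons. The variational principle then gives operator inequalities, which suppress the world lines of unpaired bosons.

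A first channel acts on one site and converts odd occupations into even ones. It establishes a finite stability range in every dimension, at finite couplings. A second channel cuts a chain at almost no cost in energy. It shows that, near the pair condensate point, pairing extends all the way to the thermodynamic instability of the fluid. We locate that instability within a factor $3/2$ for $V=2P$. Finally, we prove that Gaussian states give the exact equation of state at weak coupling.

Our theorems concern the two properties that distinguish a pair fluid from an ordinary superfluid: a single-particle gap and exponentially decaying single-particle coherence. We also prove pair coherence over distances that diverge at weak coupling. We do not prove its algebraic decay at infinite distance.

Section II introduces the model and a criterion for pairing. Section III presents the two stability results, Sec. IV treats the equation of state and the speed of sound, and Sec. V concludes. The criterion is proved in Appendix A, the two channels are constructed in Appendices B and C, and the energy bounds are derived in Appendix D.

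## II. General framework and model

### A. The $tPUV$ model

We consider a periodic hypercubic lattice of side $L\ge5$, dimension $d$ and coordination number $z=2d$. The grand-canonical Hamiltonian is

$$
H=\sum_{\langle ij\rangle}\Big[-tT_{ij}-P\big(b_i^{\dagger2}b_j^2+\text{h.c.}\big)+Vn_in_j\Big]+\sum_j\big[Un_j(n_j-1)-\mu n_j\big],\tag{1}
$$

with $T_{ij}=b_i^\dagger b_j+b_j^\dagger b_i$. We take $t,P,U>0$ and $V\ge2P$. This includes the line $V=2P$ studied in Ref. [6] and the Creutz ladder line $V=2P+U$.

We write $B_{ij}=i(b_i^\dagger b_j-b_j^\dagger b_i)$ and $\nu_j=n_j+\frac12$, and denote by $o_j$ the projector on odd $n_j$. The identity

$$
B_{ij}^2+\tfrac12=2\nu_i\nu_j-\big(b_i^{\dagger2}b_j^2+\text{h.c.}\big),\tag{2}
$$

which underlies the exact solution of Ref. [6], gives $H=\sum_{\langle ij\rangle}h_{ij}$ with

$$
h_{ij}=PB_{ij}^2-tT_{ij}+Wn_in_j+\frac{v(n_i)+v(n_j)}{z}.\tag{3}
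$$

Here $W=V-2P$, $v(n)=Un(n-1)-\tilde\mu n$ and $\tilde\mu=\mu+zP$.

Let $E_N$ be the lowest energy with $N$ bosons and $E_{\rm gs}=\min_NE_N\le0$. By the Perron–Frobenius theorem, the lowest state of each sector is unique, positive in the occupation basis and invariant under the lattice symmetries. A ground state means such a state with $E_N=E_{\rm gs}$. Its moment $\langle n_j^2\rangle$ is bounded uniformly in $L$, since $H\ge\sum_j[v(n_j)-ztn_j]$. Operator inequalities are understood on states with finitely many bosons.

### B. The pair condensate point

For $t=U=W=\tilde\mu=0$ one has $H=P\sum B_{ij}^2$. With $b_j=(x_j+ip_j)/\sqrt2$,

$$
B_{ij}=x_jp_i-x_ip_j,\qquad T_{ij}=x_ix_j+p_ip_j,
$$

so $B_{ij}$ generates rotations in the $(x_i,x_j)$ plane. Up to a sign and a scale, this Hamiltonian is the generator of the Brownian momentum process, whose $SU(1,1)$ symmetry is well known [9]. On $K\ge2$ connected sites, its zero modes are the $SO(K)$-invariant states. They are spanned by the pair condensates $|\Psi_N\rangle\propto(\sum_jb_j^{\dagger2})^{N/2}|0\rangle$ of Ref. [6]. We will need three elementary inequalities.

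*Parity.* For $n_i+n_j=n$, the spectrum of $B_{ij}$ is $\{-n,-n+2,\dots,n\}$, and its kernel contains only even occupations. Since $B_{ij}^2$ commutes with both parities,

$$
B_{ij}^2\ge(o_i+o_j)^2 .\tag{4}
$$

*Hopping.* Let $Y=n_i-n_j$, so that $[Y,B_{ij}]=2iT_{ij}$. Expanding $(B_{ij}+isY)^\dagger(B_{ij}+isY)\ge0$ with $s=\mp t/2a$ gives, for any $a>0$,

$$
\pm tT_{ij}\le aB_{ij}^2+\frac{t^2}{4a}\,(n_i^2+n_j^2).\tag{5}
$$

*Distance from the pair condensate.* Let $Q$ project on the invariant states of a path of $K$ sites. Every element of $SO(K)$ is a product of at most $K^2/2$ rotations $e^{i\theta B_{ij}}$ on bonds of the path, with $|\theta|\le\pi$. Each factor obeys $\|(1-e^{i\theta B_{ij}})\psi\|\le\pi\|B_{ij}\psi\|$. Telescoping and averaging over the group yields

$$
\|(1-Q)\psi\|\le\frac{\pi K^2}{2}\max_{\langle ij\rangle}\|B_{ij}\psi\|.\tag{6}
$$

### C. A criterion for pairing

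We call the system *paired* if there are positive constants $\delta,\xi,C$, independent of $L$, such that

$$
E_N\ge E_{\rm gs}+\delta\quad\text{for all odd }N,\qquad
\langle b_x^\dagger b_y\rangle\le C\langle n_x^2\rangle^{1/2}e^{-|x-y|/\xi}\tag{7}
$$

in every ground state. Here $|x-y|$ is the lattice distance.

Both properties follow from one static inequality. Suppose that, for some $\gamma>0$ and $0<\lambda\le1$, every set $S$ of sites satisfies

$$
H-E_{\rm gs}\ \ge\ \gamma\sum_{j\in S}o_j+(e^\lambda-1)\,t\sum_{\langle ij\rangle\subset S}T_{ij}-\eta|S|.\tag{8}
$$

In Appendix A we prove that there is $\eta_0(\lambda,d)>0$ such that $\eta\le\eta_0\gamma$ implies Eq. (7), with $\delta=\gamma/2$, $\xi=4/\lambda$ and $C=C(\lambda,d)$. The essential feature of Eq. (8) is that its error is proportional to $|S|$ and not to the volume.

## III. Stability of the paired phase

### A. Finite couplings in any dimension

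For an odd occupation $n$, with $\nu=n+\frac12$, define

$$
\epsilon(n)=zP+\frac U5+\frac45U\nu^2-\frac23(\tilde\mu+2U)\nu .\tag{9}
$$

Note that $\epsilon(1)=-\mu$ is the energy of an isolated boson at $t=0$. The channel of Appendix B gives, for every set $A$ of sites,

$$
H-E_{\rm gs}\ \ge\ \sum_{j\in A}\epsilon(n_j)\,o_j-t\sum_{\langle ij\rangle\cap A\neq\emptyset}T_{ij}.\tag{10}
$$

At $t=0$, each odd site therefore costs at least $\min_n\epsilon(n)$, whatever the state of the surrounding fluid. For $t>0$ we deduce the following.

**Result 1.** *Suppose that $\Delta,\kappa>0$ satisfy $\epsilon(n)\ge\Delta+\kappa\nu^2$ for all odd $n$. There is $c_d>0$, depending only on $d$, such that the system is paired, with $\delta=\Delta/2$ and $\xi=4$, whenever*

$$
t\le c_d\sqrt{\kappa\Delta}.\tag{11}
$$

Completing the square in Eq. (9) shows that one can take $\Delta=zP/2$ and $\kappa=2U/5$ if $(\tilde\mu+2U)^2\le9zPU/5$. The parameters $d=1$, $U=P/2$, $\mu=-P$ used in Ref. [6] are also covered, with $\Delta=P/2$ and $\kappa=P/10$. The constant $c_d$ produced by the proof is small. In one dimension and at weak coupling, we can remove this loss entirely.

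### B. The chain up to its collapse threshold

We approach the pair condensate point by letting $U/P\to0$ with

$$
t=\tau\sqrt{UP},\qquad W=wU,\qquad\tilde\mu=mU,\tag{12}
$$

where $\tau>0$, $w\ge0$ and $m$ are fixed. The parameter $m$ sets the filling, which need not be small. The limit $L\to\infty$ is always taken first. From now on, $c$ and $C$ are positive constants that depend only on $\tau,w,m,d$.

The natural local energy scale is

$$
k_{ij}=PB_{ij}^2+U(\nu_i^2+\nu_j^2).
$$

Equation (5) gives $\pm tT_{ij}\le Ck_{ij}$ and $\pm h_{ij}\le Ck_{ij}$. With $a$ slightly below $P$, it also gives

$$
h_{ij}\ge c\,k_{ij}-CU\qquad\text{if }\tau^2<4/z.\tag{13}
$$

Let $\Omega=\liminf_{L\to\infty}E_{\rm gs}/L^d$. A fluid whose occupations stay of order one has $\Omega=O(U)$. For $d=1$ we accordingly define the *collapse threshold*

$$
\tau_c(w)=\sup\big\{\tau:\ \Omega/U\text{ stays bounded as }U\to0\text{ at }m=0\big\}.\tag{14}
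$$

This definition involves only the bulk energy and makes no reference to pairing. Our main result is that it nevertheless governs pairing.

**Result 2.** *Let $d=1$, and fix $w\ge0$ and any $m$.*

*(a) For every $\tau<\tau_c$, all sufficiently small $U/P$ and all $L\ge L_0(U)$, the chain is paired. The gap obeys $\delta\ge cP$, and $\xi$ and $\langle n_j^2\rangle$ are bounded independently of $U$.*

*(b) For every $\tau>\tau_c$, the moment $\langle n_j^2\rangle$ is unbounded as $U\to0$.*

*(c) The threshold satisfies*

$$
2\le\tau_c^2\le\tfrac32(3+w).\tag{15}
$$

Parts (a) and (b) are proved in Appendix C. The lower bound in (c) follows from Eq. (13), and the upper bound from Result 3(b) below. Thus $1.41<\tau_c<2.13$ for $V=2P$, and $\sqrt2\le\tau_c\le\sqrt6$ on the Creutz ladder line.

*Pair coherence.* In the regime of part (a), Appendix C also shows that $\langle k_{ij}\rangle\le CU$. Consider an interval of $K$ sites, with particle number $N$ and pair operator $\Pi=\sum_jb_j^2$. The positive operator $\Pi^\dagger\Pi$ commutes with $Q$ and equals $N(N+K-2)$ on its range.

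Equation (6) gives $\langle1-Q\rangle\le CK^4U/P$. The Cauchy–Schwarz inequality then gives $\langle QN\rangle\ge K(n-CK^2\sqrt{U/P})$, where $n$ is the density. Since $\langle QN^2\rangle\ge\langle QN\rangle^2$,

$$
\frac1{K^2}\sum_{x,y=1}^K\langle b_x^{\dagger2}b_y^2\rangle\ge n(1+n)-o(1)\qquad\text{for }1\ll K\ll(P/U)^{1/4}.\tag{16}
$$

Pairs are thus coherent over a diverging distance, while the single-particle coherence length stays bounded.

### C. Comparison with two-body physics

For $V=2P$, the two-boson solution of Ref. [6] unbinds at $t=P(2P-U)/U$. That work proposes this line as the low-density phase boundary, provided no collapse intervenes. The line diverges as $U\to0$, whereas $t_c=\tau_c\sqrt{UP}$ vanishes. Near the pair condensate point, the fluid therefore collapses long before an isolated pair would break. This is consistent with the instability of the Gaussian solution at small $U$ reported in Ref. [6], and fixes the scale of the exact instability.

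## IV. Exactness of the Gaussian description

### A. Ground-state properties

At weak coupling the energy is controlled by the function

$$
f(n)=\Big(3+\frac{zw}2\Big)n^2+(1-m)n-\frac{z\tau^2}{z+1}\,n(1+n).\tag{17}
$$

The first two terms give the energy of a product of squeezed vacua, as in Ref. [6]. The last term comes from the virtual breaking of pairs. Its negative curvature describes an attraction between them.

**Result 3.** *Consider the limit (12) in any dimension.*

*(a) If $\tau^2<4/z$, then $E_{\rm gs}/(UL^d)\to\min_{n\ge0}f(n)$. The density tends to*

$$
n_*=\max\left\{0,\ \frac{m-1+z\tau^2/(z+1)}{6+zw-2z\tau^2/(z+1)}\right\},\tag{18}
$$

*and $\langle n_in_j\rangle\to n_*^2$ on each bond.*

*(b) If $z\tau^2/(z+1)>3+zw/2$, then for every $m$ and small $U$ one has $\Omega\le-cP$. The density $n$ is of order $\sqrt{P/U}$, and $\langle b_i^\dagger b_j\rangle\ge cn$ on each bond.*

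The proof is in Appendix D. The energy in (a) is attained by a Gaussian state, so the ansatz of Ref. [6] is asymptotically exact for the equation of state. Every filling is reached by varying $m$. Part (b) shows that the scale $\sqrt{UP}$ in Result 1 is the largest at which the finite-density fluid exists, in every dimension.

A related fact is known for frustration-free fermionic flat bands, where the response to an infinitesimal dispersion equals its Gaussian value [10]. Our second-order calculation uses the same mechanism. In Result 3 the perturbation stays finite while $L\to\infty$, so large occupations must also be controlled.

### B. Speed of sound

The $f$-sum rule fixes the first moment of the dynamic structure factor, per site, to be $Dq^2/2$ at small momentum $q$, with

$$
D=4P\langle b_i^{\dagger2}b_j^2+\text{h.c.}\rangle+t\langle T_{ij}\rangle.
$$

For $\tau^2<4/z$, Eq. (13) gives $\langle k_{ij}\rangle\le CU$. Equation (2) and Result 3(a) then prove that $D\to8Pn_*(1+n_*)$.

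The usual relation $c_s^2=D\,\partial\mu/\partial n$ now yields

$$
c_s=4\sqrt{Pn(1+n)\Big[3U+\frac z2(V-2P)-\frac{z}{z+1}\frac{t^2}{P}\Big]}.\tag{19}
$$

Unlike Results 1–3, this last step rests on two standard assumptions that we do not prove. One phonon must exhaust the long-wavelength sum rules, and the compressibility must be that of the limiting equation of state.

For $z=2$ and $t=0$, Eq. (19) is the formula of Ref. [6]. In the chain, hopping adds $-2t^2/3P$ to the bracket and so softens the sound mode.

## V. Conclusions and Outlook

We have proved that pairing in the $tPUV$ model survives a finite single-particle hopping in the thermodynamic limit, in any dimension. For the weakly coupled chain, it survives throughout the range in which the finite-density fluid is stable. That range ends at $t_c\propto\sqrt{UP}$, far below the two-body unbinding line. We have also shown that Gaussian states reproduce the exact weak-coupling equation of state, including the attraction generated by hopping.

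Several questions remain open. The value of $\tau_c$ within the bounds (15) is not known, and we have not shown that the dense phase is a single-particle superfluid. Our cutting argument uses the fact that an interval has only two boundary points, so extending Result 2 to $d\ge2$ requires a further idea. It would also be interesting to include the correlated hopping considered in Ref. [6].

## Appendix A: Proof of the pairing criterion

We use a world-line energy–entropy argument in the spirit of Refs. [7,8]. Equation (8) takes the place of their bounds on individual hops.

At fixed $N$, the Dyson series writes $e^{-\beta(H-E_{\rm gs})}$ as a sum over trajectories of occupation numbers with nonnegative weights. We consider two amplitudes,

$$
\langle\Psi|e^{-\beta(H-E_{\rm gs})}|\Psi\rangle
\quad\text{and}\quad
\langle\Psi|e^{-\beta(H-E_{\rm gs})}\sigma\, e^{-\beta(H-E_{\rm gs})}|\Psi\rangle .\tag{A1}
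$$

In the first, $\Psi$ is the lowest state for some odd $N$. In the second, $\Psi$ is a ground state, and $\sigma$ moves one boson from $y$ to $x\ne y$ with unit amplitude, so that $\|\sigma\|\le1$.

*Parity curves.* Mark the space-time points with odd occupation, and draw a link for every single-particle hop. Such a hop flips the parity at both of its ends, while pair hops flip none. The marked segments and links therefore form nonbranching curves. These can end only at the temporal boundaries or at the two sites where $\sigma$ acts. Assign a length $\lambda$ to each link and $\gamma$ to each unit of time.

Suppose that the curve from a given endpoint has length at least $M(\ell+1)$, for integers $M$ and $\ell$. Cut from it $M$ consecutive pieces with lengths in $[\ell,\ell+1]$. Round the starting time of each piece to the grid $\gamma^{-1}\mathbb Z$. The piece then lies in a box around the rounded point, with half-widths $(\ell+1)/\lambda$ in space and $(\ell+2)/\gamma$ in time. Set

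$$
R=\big[2(\ell+1)/\lambda+1\big]^d(2\ell+5).
$$

Each box has volume at most $R/\gamma$, and there are at most $R^M$ sequences of boxes.

*Exponential moment.* Fix one sequence. Let $G$ be the union of its boxes, with time slices $S(s)$, and let $\mathcal L_G$ be the total length of curves inside $G$. Inserting $e^{\mathcal L_G}$ in the sum over trajectories replaces the generator at time $s$ by

$$
H-E_{\rm gs}-\gamma\sum_{j\in S(s)}o_j-(e^\lambda-1)\,t\sum_{\langle ij\rangle\subset S(s)}T_{ij}.
$$

By Eq. (8), this operator is at least $-\eta|S(s)|$. Taking operator norms bounds the modified amplitude by $e^{\eta MR/\gamma}$.

The trajectories associated with this sequence have $\mathcal L_G\ge M\ell$. Summing over sequences, their total weight is at most $(R\,e^{\eta R/\gamma-\ell})^M$. Choose $\ell$ so that $Re^{1-\ell}\le e^{-(\ell+1)/2}$, and set $\eta_0=1/R$. For $\eta\le\eta_0\gamma$ we obtain

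$$
\text{weight}\,(\text{the curve has length}\ge r)\le e^{(\ell+1-r)/2}.\tag{A2}
$$

*Gap.* For odd $N$, an odd number of curves start at the initial time. At least one must reach the final time, and it has length at least $\gamma\beta$. Hence $e^{-\beta(E_N-E_{\rm gs})}\le L^de^{(\ell+1-\gamma\beta)/2}$. Letting $\beta\to\infty$ gives $E_N-E_{\rm gs}\ge\gamma/2$.

*Decay.* In the second amplitude, the curve from $x$ ends at $y$ or at a temporal boundary. For large $\beta$ its length is at least $\lambda|x-y|$ in both cases, so $\langle\sigma\rangle\le e^{(\ell+1-\lambda|x-y|)/2}$. Let $\mathbf n'$ be the image of the configuration $\mathbf n$ under $\sigma$. Two applications of the Cauchy–Schwarz inequality give

$$
\langle b_x^\dagger b_y\rangle=\sum_{\mathbf n}\Psi(\mathbf n')\Psi(\mathbf n)\sqrt{n'_xn_y}\le\langle\sigma\rangle^{1/2}\langle n_x^2\rangle^{1/2},
$$

which completes the proof of Eq. (7).

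## Appendix B: Removing odd occupations

### The channel

Let $(a)_l$ be the rising factorial, and set $a_l=(1/2)_l/l!$ and $s_q=\sum_{l\le q}a_l=(3/2)_q/q!$. We define a one-site channel $\Phi$ with Kraus operators $1-o$ and

$$
A_k=\sum_{q\ge k}\sqrt{a_{q-k}/s_q}\;|2q-2k\rangle\langle2q+1|,\qquad k\ge0.
$$

It sends the occupation $2q+1$ to $2l$ with probability $a_l/s_q$. This is an $SU(1,1)$-covariant channel, of the type obtained by embedding one representation in a tensor product of two others [11].

The identity $\sum_{l\le q}(a)_l/l!=(a+1)_q/q!$ gives the averages $\overline{l}=q/3$ and $\overline{l(l-1)}=q(q-1)/5$. Using $a_{l-1}/a_l=l/(l-\frac12)$ and $s_{q-1}/s_q=q/(q+\frac12)$, we also find

$$
\langle2q-1|\Phi^*(b^2)|2q+1\rangle=\sum_l\sqrt{\frac{a_la_{l-1}}{s_qs_{q-1}}\,2l(2l-1)}=2\,\overline l\,\sqrt{\frac{q+1/2}{q}}=\frac13\sqrt{2q(2q+1)} .
$$

Here $\Phi^*$ is the channel in the Heisenberg picture. It acts trivially on the even subspace, while on the odd subspace

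$$
\Phi^*(b^2)=\frac{b^2}3,\qquad\Phi^*(\nu)=\frac\nu3,\qquad
\Phi^*\big(n(n-1)\big)=\frac{(n-1)(n-3)}5+\frac{n-1}3 .\tag{B1}
$$

Apply $\Phi$ to every site of $A$. The terms of $H$ change as follows.

- On a bond with $r=1$ or $2$ converted ends, Eq. (2) shows that $B_{ij}^2+\frac12$ is multiplied by $3^{-r}$. By Eq. (4), the energy drops by at least $P(1-3^{-r})(r^2+\frac12)\ge rP$. Each converted site thus gains at least $zP$.
- The terms $Wn_in_j$ do not increase.
- On a converted site, $v(n)$ drops by $\frac4{15}U(n-1)(3n+1)-\frac13\tilde\mu(2n+1)=\epsilon(n)-zP$.
- Every $T_{ij}$ touching $A$ has zero expectation afterwards, because the output parity is definite.

The inequality $\Phi^*(H)\ge E_{\rm gs}$ now gives Eq. (10).

### Proof of Result 1

We first bound the hopping using only occupations of odd sites. For any $a>0$,

$$
\pm T_{ij}\le2a\,(o_i\nu_i^2+o_j\nu_j^2)+1/a.\tag{B2}
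$$

To see this, decompose $\psi$ according to the parities of $i$ and $j$. Then

$$
|\langle\psi_{ee}|T_{ij}|\psi_{oo}\rangle|\le\|\psi_{ee}\|\,\|(n_i+n_j)\psi_{oo}\|,
$$

$$
|\langle\psi_{eo}|T_{ij}|\psi_{oe}\rangle|\le\langle\psi_{oe}|\nu_i|\psi_{oe}\rangle+\langle\psi_{eo}|\nu_j|\psi_{eo}\rangle .
$$

For the second line, let the operators on $j$ act to the left and use the Cauchy–Schwarz inequality. The arithmetic–geometric mean inequality then gives Eq. (B2).

Given $S$, let $A$ be the set of sites within distance $r$ of $S$. Average Eq. (10) over $r\ge0$ with probabilities $2^{-r-1}$. Site $j$ belongs to $A$ with probability $\omega_j=2^{-\mathrm{dist}(j,S)}$, and $\sum_j\omega_j\le3^d|S|$.

Subtract $(e-1)t\sum_{\langle ij\rangle\subset S}T_{ij}$ from both sides. The coefficient of $-tT_{ij}$ on the right is then at most $e\max(\omega_i,\omega_j)\le6\min(\omega_i,\omega_j)$. Use Eq. (B2) with $a=\kappa/(12zt)$. The terms in $\nu_j^2$ are absorbed by $\omega_j\kappa\nu_j^2o_j$. What remains is Eq. (8) with

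$$
\lambda=1,\qquad\gamma=\Delta,\qquad\eta=36\cdot3^dz^2t^2/\kappa .
$$

Result 1 follows with $c_d^2=\eta_0(1,d)/(36\cdot3^dz^2)$.

## Appendix C: Cutting the chain

Here $d=1$ and $P=1$. We turn the bulk stability expressed by Eq. (14) into the local inequality (8).

### Consequences of bulk stability

Let $\tau<\tau_c$, and pick $\tau'>\tau$ in the set of Eq. (14). With $\theta=\tau/\tau'$,

$$
H(\tau,m)=\theta H(\tau',0)+(1-\theta)H\big(0,m/(1-\theta)\big).\tag{C1}
$$

The first Hamiltonian has energy at least $-CU$ per site on long rings. The second obeys Eq. (13). Hence

$$
\sum_{\langle ij\rangle\subset I}\langle h_{ij}\rangle\ge c_0\sum_{\langle ij\rangle\subset I}\langle k_{ij}\rangle-CU|I|,\qquad c_0>0,\tag{C2}
$$

for every state of a ring $I$ with $L\ge L_0(U)$. In a ground state this gives $\langle k_{ij}\rangle\le CU$, and thus $\langle n_j^2\rangle\le C$.

Equation (C2) also holds on an open arc $I$ of any length, for states whose two end sites are empty. Indeed, copies of such a state can be joined into an arbitrarily long ring, and the joining bonds have zero energy.

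For part (b), Eq. (5) gives $H\ge-CU\sum_j\nu_j^2$. If $\langle n_j^2\rangle$ stayed bounded at $(\tau,m)$, so would $\Omega/U$. A convex combination like Eq. (C1) would then bound $\Omega/U$ at $(\tau'',0)$ for all $\tau''<\tau$. This forces $\tau\le\tau_c$.

### A cut with small energy cost

Consider a window of sites $0,\dots,2\ell+1$. We construct a channel $\mathcal C$ that acts on sites $1,\dots,2\ell$ and leaves sites $\ell$ and $\ell+1$ empty. For large $\ell$ and $U\le U_0(\ell)$, it satisfies

$$
\mathcal C^*(H)-H\le\frac{C\ln^2\ell}{\ell}+\frac{C_1}{\ell^2U}\sum_{\text{window}}k_{ij},\tag{C3}
$$

with $C$ and $C_1$ independent of $\ell$. We describe its action on the block $1,\dots,\ell$. The other half is the mirror image.

*Measurement.* We use the $SU(1,1)$ coherent-state measurement [12], which also underlies the Gaussian de Finetti theorem [13]. For $|\zeta|<1$, the squeezed vacuum $|\zeta\rangle\propto e^{\zeta b^{\dagger2}/2}|0\rangle$ has density $n_\zeta=|\zeta|^2/(1-|\zeta|^2)$ and $\langle b^2\rangle_\zeta=\zeta/(1-|\zeta|^2)$. Define

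$$
dF_\zeta=\frac{\ell/2-1}{\pi}\frac{d^2\zeta}{(1-|\zeta|^2)^2}\,|\zeta\rangle\langle\zeta|^{\otimes\ell},
$$

and insert the expansion

$$
|\zeta\rangle^{\otimes\ell}=(1-|\zeta|^2)^{\ell/4}\sum_q\zeta^q\sqrt{(\ell/2)_q/q!}\;|\Psi_{2q}\rangle .
$$

Let $Q$ and $N$ refer to the block. For $\ell>4$, beta integrals give

$$
\int dF_\zeta=Q,\qquad\int n_\zeta\,dF_\zeta=\frac{N+2}{\ell-4}\,Q,\qquad
\int\langle O\rangle_\zeta\,dF_\zeta=\frac{\ell}{\ell-4}\,QO_1Q,\tag{C4}
$$

where $O=\nu$, $b^2$ or $b^{\dagger2}$, and $O_1$ acts on site 1. We measure $\{dF_\zeta,\,1-Q\}$.

*Preparation.* If the outcome is $\zeta$ with $n_\zeta=\sinh^2r\le\ell^2$, we prepare a product of squeezed vacua. They all have the phase of $\zeta$, and their squeezing parameters are $r_j=r(\ell-j)/(\ell-1)$. For any other outcome we empty the block.

By Eq. (2), each internal bond then has $\langle B^2\rangle=\sinh^2(r_j-r_{j+1})$. These terms add up to $O(\ln^2\ell/\ell)$. All hopping terms in the window vanish by parity. The terms containing $W$ and $v$ are at most $C_\ell k_{01}$, where $C_\ell$ denotes constants that may depend on $\ell$.

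*The connecting bond.* It remains to bound $X=\mathcal C^*(B_{01}^2)$. Let $F_>=\int_{n_\zeta>\ell^2}dF_\zeta$, and let

$$
X_\zeta=\frac{(b_0-\zeta b_0^\dagger)^\dagger(b_0-\zeta b_0^\dagger)}{1-|\zeta|^2}
$$

be the expectation of $B_{01}^2$ over site 1 in the state $|\zeta\rangle$. Then

$$
X=\int_{n_\zeta\le\ell^2}X_\zeta\otimes dF_\zeta+n_0\otimes(F_>+1-Q),\qquad0\le X\le C\ell^2\nu_0 .
$$

Let $Q'\le Q$ project on the invariant states of sites $0,\dots,\ell$. It commutes with $\mathcal N=\sum_{j=0}^\ell\nu_j$. Equations (2) and (C4) give

$$
\int\big(X_\zeta+\tfrac12\big)\otimes dF_\zeta=\frac\ell{\ell-4}\,Q\big(B_{01}^2+\tfrac12\big)Q,\qquad F_>\le\frac{N+2}{\ell^2(\ell-4)} .
$$

Since $B_{01}Q'=0$, it follows that

$$
Q'XQ'\le\frac2{\ell-4}+\frac{\mathcal N^2}{\ell^2(\ell-4)} .
$$

On the complement of $Q'$,

$$
(1-Q')X(1-Q')\le C\ell^2\mathcal N(1-Q')\le\frac{\mathcal N^2}{\ell^3}+C\ell^7(1-Q').
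$$

Because $X\ge0$, it is at most twice the sum of these two diagonal blocks. Moreover $\mathcal N^2\le(\ell+1)U^{-1}\sum k_{ij}$, and Eq. (6) gives $1-Q'\le C_\ell\sum k_{ij}$. Therefore

$$
X\le\frac4{\ell-4}+\Big(\frac C{\ell^2U}+C_\ell\Big)\sum_{\text{window}}k_{ij}.
$$

The energy of the window before the cut is at least $-C\sum k_{ij}$. For small $U$, this constant and all the $C_\ell$ are below $1/(\ell^2U)$, which proves Eq. (C3).

### Proof of Result 2(a)

The coefficient $C_1/(\ell^2U)$ in Eq. (C3) is large. We compensate for it by choosing the positions of the cuts at random, so that any given bond is rarely involved.

Divide the bonds of the ring into consecutive cells of $2\ell+1$ to $4\ell+2$ bonds, each containing one window. Given a nonempty set $S$, mark the cells that contain a bond touching $S$. There are at most $2|S|$ of them. Select each unmarked cell independently with probability $p$, where

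$$
\frac p{1-p}=\frac{c_0\ell^2U}{C_1}.\tag{C5}
$$

Call a cell *inner* if it belongs to a run of unselected cells containing a marked one. Call it *border* if it is selected and adjacent to an inner cell.

Starting from any state, apply $\mathcal C$ in every border cell. This splits the ring into arcs with empty end sites. Then empty every arc that contains inner cells. If no cell is selected, empty the whole ring.

Emptying removes the energy of these arcs, which is bounded below by Eq. (C2). The cuts do not change $\langle k_{ij}\rangle$ in inner cells. Since the final energy is at least $E_{\rm gs}$,

$$
H-E_{\rm gs}\ge c_0\sum_{\text{inner}}k_{ij}-\frac{C_1}{\ell^2U}\sum_{\text{border}}k_{ij}-\frac{C\ln^2\ell}\ell M_b-CU\ell\,(M_i+M_b),\tag{C6}
$$

where $M_i$ and $M_b$ count the inner and border cells.

Now average over the selection. For an unmarked cell, consider the event that it can be joined to a marked cell with no selected cell in between. This event does not depend on whether the cell itself is selected. When it occurs, the cell is border with probability $p$ and inner with probability $1-p$. Otherwise the cell is neither. By Eq. (C5), the terms in $k_{ij}$ therefore cancel on every unmarked cell.

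Marked cells are always inner. We also have $M_b\le4|S|$, and the mean of $M_i$ is at most $2|S|[1+2(1-p)/p]$. Thus

$$
H-E_{\rm gs}\ge c_0\sum_{\langle ij\rangle\cap S\ne\emptyset}k_{ij}-C\Big(\frac{\ln^2\ell}\ell+U\ell\Big)|S|.\tag{C7}
$$

Since $k_{ij}\ge o_i+o_j$ and $Ck_{ij}\ge tT_{ij}$, this implies Eq. (8) with $\gamma$ and $\lambda$ independent of $\ell$ and $U$. Taking first $\ell$ large and then $U$ small ensures $\eta\le\eta_0\gamma$. The criterion of Appendix A completes the proof.

## Appendix D: Energy bounds at weak coupling

We again set $P=1$.

### Gaussian upper bound

Let $\mathsf A$ be the adjacency matrix of the lattice and $\Gamma=1+\alpha\mathsf A$, with $\alpha$ small. Take the real Gaussian wavefunction with

$$
\langle x_ix_j\rangle=\tfrac12e^{2r}\Gamma_{ij},\qquad\langle p_ip_j\rangle=\tfrac12e^{-2r}(\Gamma^{-1})_{ij},
$$

and put $n=\sinh^2r$, with $r\ge0$. On a bond, $(\Gamma^{-1})_{ij}=-\alpha+O(\alpha^3)$ and $(\Gamma^{-1})_{ii}=1-z\alpha(\Gamma^{-1})_{ij}$. Wick's theorem gives

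$$
\langle B_{ij}^2\rangle=\tfrac12\big[(\Gamma^{-1})_{ii}-\alpha(\Gamma^{-1})_{ij}-1\big]=\tfrac12(z+1)\alpha^2+O(\alpha^4),
$$

$$
\langle T_{ij}\rangle=\alpha\sinh2r+O(\alpha^3).
$$

It also gives $\langle n_j\rangle=n$, $\langle n_j(n_j-1)\rangle=3n^2+n$ and $\langle n_in_j\rangle=n^2$, up to errors $O(\alpha^2(1+n)^2)$. The choice $\alpha=t\sinh(2r)/(z+1)$ yields

$$
E_{\rm gs}/L^d\le Uf(n)+CU^2(1+n)^4,\tag{D1}
$$

uniformly in $L$, whenever $U(1+n)^2$ is small.

Under the hypothesis of Result 3(b), $f$ has a negative quadratic coefficient. Taking $n$ to be a small constant times $U^{-1/2}$ gives $E_{\rm gs}/L^d\le-c$. Dropping positive terms from Eq. (3), we then find in the ground state

$$
zt\langle n_j\rangle\ge zt\langle b_i^\dagger b_j\rangle\ge c+\tfrac12U\langle n_j\rangle^2-CU .
$$

Both $\langle n_j\rangle$ and $\langle b_i^\dagger b_j\rangle$ are therefore of order $U^{-1/2}$, which proves (b).

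### Matching lower bound

For $\tau^2<4/z$ we divide the lattice into cells, as Lieb and Yngvason did for the dilute Bose gas [14]. Take cubes of fixed side $\ell\ge2$, with $K=\ell^d$ sites. By Eq. (13), the bonds not contained in a cube contribute at least $-CU(1/\ell+\ell/L)$ per site.

Within a cube holding $N$ bosons, Eq. (13) bounds the energy below by $cUN^2/K-CUK$. This is nonnegative unless $N\le CK$. Only finitely many sectors remain, each of finite dimension, so ordinary perturbation theory in $\sqrt U$ applies. Sectors with odd $N$ have positive energy for small $U$, by Eq. (4). For even $N$, the unperturbed ground state is the nondegenerate state $\Psi_N$.

In $\Psi_N$, the pair numbers $q_j=n_j/2$ have probability proportional to $\prod_ja_{q_j}$, with $a_q$ as in Appendix B. This is a Dirichlet-multinomial law with parameter $1/2$. Setting $\rho=N/K$ and $\rho_2=N(N-2)/[K(K+2)]$, its moments are

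$$
\langle n_in_j\rangle=\rho_2,\qquad\langle n_j(n_j-1)\rangle=3\rho_2+\rho.\tag{D2}
$$

The hopping first contributes at second order. The wavefunction $T_{ij}\Psi_N$ is $x_ix_j$ times a radial function. It is therefore an eigenvector of $\sum B^2$ with eigenvalue $z_i+z_j+2$, where $z_i$ counts the neighbors of $i$ in the cube. Indeed, the bond $ij$ contributes 4, and every other bond at $i$ or $j$ contributes 1.

Different bonds give orthogonal vectors, by parity. A rotation by $\pi/4$ turns $T_{ij}$ into $\pm(n_i-n_j)$ and leaves $\Psi_N$ invariant, so $\|T_{ij}\Psi_N\|^2=4(\rho_2+\rho)$. Each bond thus contributes the second-order energy

$$
-\frac{4t^2(\rho_2+\rho)}{z_i+z_j+2}.\tag{D3}
$$

Since $\rho$ is bounded, $\rho_2=\rho^2+O(1/K)$. Combining Eqs. (D2) and (D3), the lowest energy of the cube in this sector is $UK[f(\rho)+O(1/\ell)]+o(U)$. Taking $L\to\infty$, then $U\to0$, and finally $\ell\to\infty$ gives a lower bound that matches Eq. (D1).

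Finally, $E_{\rm gs}$ is concave in $m$ and $w$, and the limit $\min f$ is differentiable in both. The derivatives therefore converge, which gives $\langle n_j\rangle\to n_*$ and $\langle n_in_j\rangle\to n_*^2$. The case $w=0$ is included because Eq. (13) and both energy bounds remain valid for slightly negative $w$. This proves Result 3(a).

## References

[1] S. D. Huber and E. Altman, Phys. Rev. B **82**, 184502 (2010).

[2] A. Julku, G. M. Bruun, and P. Törmä, Phys. Rev. Lett. **127**, 170404 (2021).

[3] M. Tovmasyan, S. Peotta, L. Liang, P. Törmä, and S. D. Huber, Phys. Rev. B **98**, 134513 (2018).

[4] S. Takayoshi, H. Katsura, N. Watanabe, and H. Aoki, Phys. Rev. A **88**, 063613 (2013).

[5] M. Tovmasyan, E. P. L. van Nieuwenburg, and S. D. Huber, Phys. Rev. B **88**, 220510(R) (2013).

[6] M. Burgher, S. Loddo, L. Vanderstraeten, N. Goldman, and I. Amelio, *Competition between pair and single-particle superfluidity in bosonic quasi-flat bands: A Gaussian state approach*, arXiv:2605.26231.

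[7] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[8] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[9] C. Giardinà, J. Kurchan, F. Redig, and K. Vafayi, *Duality and hidden symmetries in interacting particle systems*, arXiv:0810.1202.

[10] J. Herzog-Arbeitman, E. Khalaf, and Z. Han, *Exact stiffness and dynamical responses from Fock-space fragmentation*, arXiv:2608.27446.

[11] E. H. Lieb and J. P. Solovej, *Wehrl-type coherent state entropy inequalities for SU(1,1) and its AX+B subgroup*, arXiv:1906.00223.

[12] A. Perelomov, *Generalized Coherent States and Their Applications* (Springer, 1986).

[13] A. Leverrier, *SU(p,q) coherent states and a Gaussian de Finetti theorem*, arXiv:1612.05080.

[14] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).
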